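\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\uc}{\underline{c}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\Vl}{V^{\mathrm{lot}}}
\newcommand{\Vd}{V^{\mathrm{det}}}

\begin{document}

\title{The Critical Discount Factor for Random Taxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ramsey problem with complete markets and find the exact discount factor from which on tax lotteries can be replaced by deterministic taxes. For any finite Markov chain of government spending and any initial state, it is the smallest $\beta$ such that $\Pr(g_1=g)\le\sum_{t\ge1}\beta^t\Pr(g_{t+1}=g)$ for all states $g$. At or above this value, every lottery can be purified, whether or not it is optimal, and preferences need only be continuously differentiable. Below it, lotteries strictly improve welfare for an interval of initial debts, for instance under any shifted CRRA utility with a consumption floor close to subsistence. The critical value is $1/2$ for i.i.d.\ spending. This turns the sufficient condition of Shen and K\"ubler (2026) into a necessary and sufficient one and removes all four of its assumptions. When all transitions are possible, the purified policy keeps the value of debt in a band whose width does not depend on $\beta$.
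\end{abstract}

\noindent\textit{JEL classification}: C61, E62, H21.

\section{Introduction}

In the model of \cite{ls83}, a government with commitment pays for random expenditures by taxing labor and trading state-contingent debt. The set of allocations it can implement need not be convex, so it may gain from making future taxes depend on a lottery. \cite{ct24} identify prudence and market incompleteness as sources of such gains, and \cite{skz25} develop recursive methods for this kind of problem. With complete markets, however, there is a substitute for a lottery. Instead of setting a high tax with some probability, the government can set it for sure at some dates. We ask how patient the household has to be for this substitute to be perfect.

\cite{sk26} give a first answer. Their main result, Theorem 3.1, says that an optimal lottery can be \emph{purified}, that is, replaced by a deterministic plan with the same welfare and the same value of surpluses, if
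\begin{equation}\label{eq:SK}
\beta\ \ge\ \max_{g}\frac{M_g-1}{M_g-1+\pi_{\min}}.
\end{equation}
Here $\pi_{\min}$ is the smallest transition probability, and $M_g$ bounds the number of maximizers of the one-period Lagrangian in state $g$. They assume analytic utility functions, a non-degeneracy condition, a Slater condition, and $\pi_{\min}>0$. Their proof adapts a lemma on repeated games \citep{sorin86,fm91}. Whenever an optimal lottery involves any randomness, some $M_g$ is at least two, and \eqref{eq:SK} requires $\beta\ge 1/(1+\pi_{\min})$. This is close to one if spending is persistent or takes many values. In the other direction, they give an example with constant spending and $\beta=0.2$ in which purification fails.

We first show that the right condition compares date one with the rest of the future:
\begin{equation}\label{eq:intro}
\Pr(g_1=g)\ \le\ \sum_{t=1}^{\infty}\beta^t\Pr(g_{t+1}=g)\qquad\text{for every state }g.
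\end{equation}
Under \eqref{eq:intro} all lotteries can be purified, and none of the four assumptions is needed. The deterministic plan uses at most two tax rates in each state and depends only on the date and on current spending. The proof combines two classical facts: a point in the convex hull of a plane curve lies on one of its chords \citep{fenchel29}, and the subsums of a series fill an interval when no term exceeds the sum of the later ones \citep{kakeya14}.\footnote{\cite{schneider75} shows that connectedness similarly improves the convexifying effect of Minkowski addition. For atomless state spaces, deterministic policies suffice at every discount factor; see \cite{fp18}.} The Markov property reduces Kakeya's infinitely many inequalities to \eqref{eq:intro}, provided that all states are treated together.

We then prove that the condition is necessary, for every Markov chain and every initial state. Take any prudent household whose relative risk aversion is unbounded near subsistence. If \eqref{eq:intro} fails, there are consumption floors and initial debts for which an optimal lottery is strictly better than every deterministic policy. With shifted CRRA utility, any floor close enough to subsistence will do.

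Finally, we bound the debt that purification requires, and we evaluate the threshold. It equals $1/2$ for i.i.d.\ spending with any number of states. For a symmetric two-state chain with persistence $0.99$ it is $0.505$, whereas \eqref{eq:SK} asks for $0.990$. We also find the best bound that depends only on $\pi_{\min}$ and the number of states, when there are at least three states.

Section~\ref{sec:model} describes the economy. Section~\ref{sec:pur} states the main theorem, proves both of its parts, and treats debt constraints. Section~\ref{sec:ex} contains bounds and examples, and Section~\ref{sec:concl} closes the paper. Lemmas and propositions are proved in the Appendix.

\section{The Ramsey problem}\label{sec:model}

We use the complete markets model of \cite{sk26}. Spending $(g_t)$ is a Markov chain on a set $\cG\subset[0,1)$ with $n<\infty$ elements. Its transition matrix $\Pi=(\pi(g'|g))_{g,g'}$ and initial state $g_0$ are arbitrary. We write $\pi(g^t|g_0)$ for the probability of the history $g^t$, and $p_t(g)=\Pr(g_t=g)$. Viewed as row vectors, these distributions satisfy $p_{t+1}=p_t\Pi$.

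The household has discount factor $\beta\in(0,1)$ and period utility $u(c)+v(\ell)$, where labor is $\ell=c+g$. Consumption cannot fall below a floor $\uc$, which exceeds the subsistence level $\zeta\ge0$. Labor cannot exceed $\bar\ell$, where $\uc+\max\cG\le\bar\ell<1$. In state $g$, consumption therefore lies in $[\uc,\bar c_g]$, with $\bar c_g=\bar\ell-g$. Utility and the value of the primary surplus are
\[
F_g(c)=u(c)+v(c+g),\qquad G_g(c)=u'(c)c+v'(c+g)(c+g).
\]
Our only standing assumption is that these functions are continuous on $[\uc,\bar c_g]$.

A \emph{plan} $\bc=(c_t(g^t))_{t\ge1}$ chooses $c_t(g^t)\in[\uc,\bar c_{g_t}]$ after every history. The set $L$ of plans is compact in the product topology, and the maps
\[
\bar F(\bc)=\mathbb{E}\sum_{t=1}^\infty\beta^tF_{g_t}(c_t),\qquad
\bar G(\bc)=\mathbb{E}\sum_{t=1}^\infty\beta^tG_{g_t}(c_t)
\]
are continuous. A \emph{lottery} is a Borel probability measure $P$ on $L$, and $\bar F(P),\bar G(P)$ denote the integrals of these maps with respect to $P$. With initial debt $b$ and initial consumption $c$, future surpluses have to cover the amount
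\[
N(c,b)=b\,u'(c)-G_{g_0}(c).
\]
The lottery problem is
\begin{equation}\label{eq:lot}
\Vl(b)=\sup_{c_0\in[\uc,\bar c_{g_0}],\ P}\ F_{g_0}(c_0)+\bar F(P)\qquad\text{s.t.}\quad \bar G(P)\ge N(c_0,b).
\end{equation}
The deterministic problem allows only point masses $P$, and its value is $\Vd(b)\le\Vl(b)$.

\begin{definition}
A lottery $P$ can be purified if some plan $\bc\in L$ has $\bar F(\bc)=\bar F(P)$ and $\bar G(\bc)=\bar G(P)$. Lotteries are essential at $b$ if $\Vl(b)>\Vd(b)$.
\end{definition}

If lotteries are essential, then no optimal lottery can be purified.

\section{Purification: the exact threshold}\label{sec:pur}

Suppose the government would like to mix two tax rates in state $g$. Without a lottery it has to divide the histories ending in $g$ between the two rates. The history at date one has weight $\beta p_1(g)$ and cannot be split. If it outweighs all later histories ending in $g$ together, then mixtures close to one half are out of reach. It turns out that nothing else can go wrong.

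\begin{definition}
For $g\in\cG$, let $\beta_g$ be the infimum of all $\beta\in(0,1)$ such that
\begin{equation}\label{eq:cond}
p_1(g)\le\sum_{t=1}^\infty\beta^tp_{t+1}(g),
\end{equation}
with $\beta_g=1$ if there is no such $\beta$. The critical discount factor is $\beta^*=\max_{g\in\cG}\beta_g$.
\end{definition}

The right-hand side of \eqref{eq:cond} is continuous and nondecreasing in $\beta\in(0,1)$, so \eqref{eq:cond} holds exactly when $\beta\ge\beta_g$. In matrix form, $\beta\ge\beta^*$ says that row $g_0$ of $\Pi(I-\beta\Pi)^{-1}-2\Pi$ is nonnegative.

For the converse we use the preferences with unbounded relative risk aversion for which \citet[Proposition 3.3]{sk26} show that lotteries approach the first best, and we require prudence.

\begin{assumption}\label{ass:pref}
The function $u$ is $C^3$ on $(\zeta,\bar\ell]$, with $u'>0$, $u''<0$, $u'''\ge0$, and
\[
\lim_{c\to\zeta+}u'(c)=\infty,\qquad\lim_{c\to\zeta+}\frac{-u''(c)c}{u'(c)}=\infty .
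\]
The function $v$ is $C^3$ on $[\zeta,\bar\ell]$, with $v'<0$ and $v''<0$.
\end{assumption}

The leading case is shifted CRRA utility, $u'(c)=(c-\zeta)^{-\gamma}$ with $\gamma,\zeta>0$, which includes $u(c)=\log(c-\zeta)$. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\Pi$ and $g_0$ be arbitrary.
\begin{enumerate}
\item If $\beta^*\le\beta<1$, every lottery can be purified, and hence $\Vl(b)=\Vd(b)$ for all $b$. The purifying plan can be chosen to depend only on $(t,g_t)$ and to take at most two values in each state.
\item Let Assumption~\ref{ass:pref} hold, and let $\bar\beta\in(0,1)$ satisfy $\bar\beta\le\beta^*$. There are floors $\uc$ arbitrarily close to $\zeta$ with the following property: for every $\beta<\bar\beta$, there is a nonempty open interval of initial debts on which $\Vl(b)>\Vd(b)>-\infty$. With shifted CRRA utility, all floors sufficiently close to $\zeta$ have this property.
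\end{enumerate}
\end{theorem}

Thus optimal lotteries can be purified in all economies with a given spending process if and only if $\beta\ge\beta^*$. When $\beta^*<1$, as is the case for every irreducible chain (Proposition~\ref{prop:values}), we may take $\bar\beta=\beta^*$. The threshold is then exact within a single economy: with preferences and floor fixed as in part 2, lotteries are essential at some debt level if and only if $\beta<\beta^*$.

\subsection{Purification at and above the threshold}\label{sec:suff}

Two lemmas are needed for part 1. The first is the planar case of the theorem of \cite{fenchel29}. It takes the place of counting the maximizers of the Lagrangian.

\begin{lemma}\label{lem:chord}
Let $\Phi$ be a continuous map from a compact interval to $\mathbb{R}^2$. Every point in the convex hull of its image is a convex combination of two values of $\Phi$.
\end{lemma}

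The second is the criterion of \cite{kakeya14}. In the spirit of \cite{fm91}, we also keep all continuation averages near the target. This addition is used only in Section~\ref{sec:debt}.

\begin{lemma}\label{lem:sub}
Let $(a_t)_{t\ge1}$ be nonnegative and summable, and put $R_t=\sum_{s\ge t}a_s$. Suppose that $a_t\le\kappa R_{t+1}$ for all $t$, where $0<\kappa\le1$. For every $\alpha\in[0,1]$ there are $x_t\in\{0,1\}$ such that
\[
\sum_{t\ge1}a_tx_t=\alpha R_1\qquad\text{and}\qquad\Big|\sum_{s\ge t}a_s(x_s-\alpha)\Big|\le\kappa R_t\quad\text{for all }t\ge1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $\kappa$ be the smallest number for which
\begin{equation}\label{eq:kappa}
p_1\le\kappa\sum_{s\ge1}\beta^sp_{s+1}
\end{equation}
holds in every coordinate. Since $\beta\ge\beta^*$, we have $0<\kappa\le1$. We multiply \eqref{eq:kappa} on the right by the nonnegative matrix $\beta^t\Pi^{t-1}$. With $a_t(g)=\beta^tp_t(g)$, this gives
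\begin{equation}\label{eq:alldates}
a_t(g)\le\kappa\sum_{s>t}a_s(g)\qquad\text{for all }t\ge1,\ g\in\cG.
\end{equation}

Now fix a lottery $P$. Put $\Phi_g=(F_g,G_g)$ and $Q(g)=\sum_{t\ge1}a_t(g)$. States with $Q(g)=0$ do not affect $\bar F$ or $\bar G$, and we ignore them. For the others, define
\[
z_g=\frac1{Q(g)}\sum_{t\ge1}\ \sum_{g^t:\,g_t=g}\beta^t\pi(g^t|g_0)\int_L\Phi_g(c_t(g^t))\,P(d\bc),
\]
so that $(\bar F(P),\bar G(P))=\sum_gQ(g)z_g$. The point $z_g$ is the mean of a probability measure on the compact set $\Phi_g([\uc,\bar c_g])$, so it lies in the convex hull of this set. By Lemma~\ref{lem:chord},
\[
z_g=(1-\alpha_g)\Phi_g(c_g^0)+\alpha_g\Phi_g(c_g^1)
\]
for some $c_g^0,c_g^1\in[\uc,\bar c_g]$ and $\alpha_g\in[0,1]$.

By \eqref{eq:alldates}, Lemma~\ref{lem:sub} applies to $(a_t(g))_{t\ge 1}$ and $\alpha_g$, and yields $x_t(g)\in\{0,1\}$. Let $\bc$ be the plan that, at date $t$ in state $g$, chooses $c_g^1$ if $x_t(g)=1$ and $c_g^0$ otherwise. Then
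\[
(\bar F(\bc),\bar G(\bc))=\sum_g\sum_{t\ge1}a_t(g)\big[(1-x_t(g))\Phi_g(c_g^0)+x_t(g)\Phi_g(c_g^1)\big]=\sum_gQ(g)z_g .
\]
Hence $\bc$ purifies $P$.
\end{proof}

\subsection{Essential lotteries below the threshold}\label{sec:nec}

For part 2, a gap in the attainable mixtures is not enough. The government has to \emph{want} a mixture in the gap, although it can also adjust taxes in the other states and at date zero. We choose the floor so that the Lagrangian has a tie in exactly one state, and then use initial debt to move the optimum into the gap. The link between optimal lotteries and ties in the Lagrangian is developed in general by \cite{skyz25}; here weak duality will be enough.

Let Assumption~\ref{ass:pref} hold, fix $\bar\beta$ as in the theorem, and fix a state $y$ with $\beta_y=\beta^*$. Each $F_g$ is strictly concave on $(\zeta,\bar c_g]$ and increasing near $\zeta$, so it has a unique maximizer $c_g^{\FB}$. Define
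\[
H_{\lambda,g}=F_g+\lambda G_g,\qquad D=\max_{\ell\in[\zeta,\bar\ell]}|v'(\ell)\ell|,\qquad K=\frac{\bar\beta D}{1-\bar\beta},
\]
and choose $\underline b<0$ with $\underline b\,u'(\bar\ell)+D<-K$. Since $G_g\ge-D$ and $u'$ is decreasing, we have, for any floor and any $\beta\le\bar\beta$,
\begin{equation}\label{eq:K}
N(c,\underline b)<-K\le\bar G(\bc)\qquad\text{for all }c\in(\zeta,\bar c_{g_0}]\text{ and }\bc\in L .
\end{equation}
Nothing in the next lemma depends on $\beta$.

\begin{lemma}\label{lem:tie}
There are $\hat c\in(\zeta,\min_gc_g^{\FB})$ and $\bar\lambda>0$ such that the following hold for all $\lambda\in(0,\bar\lambda]$.
\begin{enumerate}
\item[(a)] For $b\ge1$, the function $N(\cdot,b)$ is decreasing on $(\zeta,\hat c]$.
\item[(b)] $\lambda\big(K+N(c_{g_0}^{\FB},1)\big)<\eta$, where $\eta=F_{g_0}(c^{\FB}_{g_0})-F_{g_0}(\hat c)$.
\item[(c)] For $b\ge\underline b$, the function $F_{g_0}-\lambda N(\cdot,b)$ is strictly concave on $[\hat c,\bar c_{g_0}]$.
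\item[(d)] There is a floor $\uc(\lambda)\in(\zeta,\hat c)$ such that, on $[\uc(\lambda),\bar c_g]$, the function $H_{\lambda,g}$ has a single maximizer $c_g^*$ if $g\ne y$, and exactly two maximizers $\uc(\lambda)$ and $c_y^*$ if $g=y$. Moreover, $\Delta:=G_y(\uc(\lambda))-G_y(c_y^*)>0$.
\end{enumerate}
As $\lambda\to0$, we have $\uc(\lambda)\to\zeta$ and $\Delta\to\infty$. With shifted CRRA utility, $\uc(\lambda)$ takes every value in $(\zeta,\uc(\bar\lambda)]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
By Lemma~\ref{lem:tie}, it is enough to prove the property for $\uc=\uc(\lambda)$, where $\lambda\in(0,\bar\lambda]$. Fix $\beta<\bar\beta$.

\medskip\noindent\textbf{Step 1. The gap.}
Since $\beta<\beta_y$,
\[
w_1:=\beta p_1(y)\ >\ w_2:=\sum_{t\ge2}\beta^tp_t(y).
\]
Let $\bc^0$ be the plan that always chooses $c_g^*$ in state $g$, and put $\Gamma=\bar G(\bc^0)$. A plan maximizes $\bar F+\lambda\bar G$ if and only if it chooses a maximizer of $H_{\lambda,g_t}$ after every history of positive probability. By (d), such a plan has $\bar G=\Gamma+s\Delta$, where $s$ is the sum of $\beta^t\pi(g^t|g_0)$ over those histories ending in $y$ at which it chooses the floor. If it chooses the floor after the history $(g_0,y)$, then $s\ge w_1$. Otherwise $s\le w_2$. So no maximizing plan has $\bar G$ in the open interval
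\[
J=(\Gamma+w_2\Delta,\ \Gamma+w_1\Delta).
\]
Let $\bc^1$ agree with $\bc^0$ except that it chooses the floor after $(g_0,y)$. Both plans maximize $\bar F+\lambda\bar G$, and $\bar G(\bc^1)=\Gamma+w_1\Delta$. Thus each point of $J$ equals $\bar G(P)$ for a lottery $P$ over these two plans.

\medskip\noindent\textbf{Step 2. The initial debt.}
For $b\ge\underline b$, let $c_0(b)$ maximize $F_{g_0}-\lambda N(\cdot,b)$ on $[\hat c,\bar c_{g_0}]$. It is unique by (c), and hence continuous in $b$. The continuous function $\nu(b)=N(c_0(b),b)$ satisfies $\nu(\underline b)<\Gamma$ by \eqref{eq:K}. It tends to infinity with $b$, because $u'\ge u'(\bar\ell)>0$ and $G_{g_0}$ is bounded on $[\hat c,\bar c_{g_0}]$. Therefore $\nu(b)\in J$ on a nonempty open interval.

Fix $b$ in this interval, and let $P^*$ be the lottery over $\bc^0$ and $\bc^1$ with $\bar G(P^*)=\nu(b)$. The pair $(c_0(b),P^*)$ meets the constraint in \eqref{eq:lot} with equality. Over all $c_0\ge\hat c$ and all $P$, it maximizes
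\[
\mathcal{L}(c_0,P)=F_{g_0}(c_0)+\bar F(P)+\lambda\big(\bar G(P)-N(c_0,b)\big).
\]
The maximum value $W$ is therefore the welfare of $(c_0(b),P^*)$.

\medskip\noindent\textbf{Step 3. Policies with $c_0\ge\hat c$.}
A feasible pair $(c_0,P)$ with $c_0\ge\hat c$ has welfare at most $\mathcal{L}(c_0,P)\le W$. Welfare equals $W$ only if $c_0=c_0(b)$, $P$ maximizes $\bar F+\lambda\bar G$, and $\bar G(P)=\nu(b)\in J$. By Step 1, a deterministic plan cannot meet the last two requirements together.

\medskip\noindent\textbf{Step 4. Policies with $c_0<\hat c$.}
We show that a feasible pair with $c_0<\hat c$ has welfare strictly below $W$. If $b\ge1$, raising $c_0$ to $\hat c$ preserves feasibility by (a) and strictly increases $F_{g_0}$, so the claim follows from Step 3. Suppose $b<1$. Let $\bc^{\FB}$ be the plan that always chooses $c_g^{\FB}$, and let $V^{\FB}=F_{g_0}(c_{g_0}^{\FB})+\bar F(\bc^{\FB})$. The welfare of the pair is at most $V^{\FB}-\eta$. Since $N$ increases in $b$, \eqref{eq:K} and (b) give
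\[
W\ge\mathcal{L}(c_{g_0}^{\FB},\bc^{\FB})\ge V^{\FB}-\lambda\big(K+N(c^{\FB}_{g_0},1)\big)>V^{\FB}-\eta .
\]

\medskip
Steps 3 and 4 show that $\Vl(b)=W$ and that every feasible deterministic policy yields less than $W$. The set of these policies is compact and contains $(c_0(b),\bc^1)$. Hence $\Vd(b)$ is attained, and $-\infty<\Vd(b)<\Vl(b)$.
\end{proof}

\begin{remark}
For fixed $\beta$ and small $\lambda$, the debts in part 2 can be taken positive. Indeed, $\nu(1)$ is bounded uniformly in $\lambda$, while $\Gamma+w_1\Delta\to\infty$, so $\nu$ enters $J$ on $(1,\infty)$.
\end{remark}

\begin{remark}
The threshold cannot be lowered by restoring the assumptions of \cite{sk26}. Take a positive matrix $\Pi$, shifted CRRA utility, and $v$ analytic on $[\zeta,\bar\ell]$. The analytic function $F_g+\lambda G_g$ is strictly concave for $\lambda=0$ and unbounded near $\zeta$ for real $\lambda\ne0$, so it is not constant on any interval. This is their non-degeneracy condition. Their Slater condition holds because $\bc^1$ satisfies the constraint strictly at the optimal initial consumption $c_0(b)$.
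\end{remark}

\subsection{Debt constraints}\label{sec:debt}

A plan is implemented, without transfers after date zero, by the debts $b_t$ given by
\[
u'(c_t)\,b_t=\mathbb{E}_t\sum_{s\ge0}\beta^sG_{g_{t+s}}(c_{t+s}),\qquad t\ge1;
\]
see \citet[Lemma C.1]{sk26}. Let $\omega=\max_{g,c}G_g(c)-\min_{g,c}G_g(c)$ be the range of the one-period surplus. A purification that stays with one tax rate for a long time can move the value of debt by an amount of order $\omega/(1-\beta)$. Ours does not.

\begin{proposition}\label{prop:debt}
Suppose that $\pi_{\min}=\min_{g,g'}\pi(g'|g)>0$ and $\beta\ge\beta^*$. For every lottery $P$, the plan constructed in Section~\ref{sec:suff} satisfies
\[
\Big|u'(c_t)\,b_t-\frac{\bar G(P)}{\beta}\Big|\le\frac{4\omega}{\pi_{\min}}\qquad\text{for all }t\ge1\text{ and all histories.}
\]
\end{proposition}

Suppose that $u'>0$ and that the constraint in \eqref{eq:lot} binds at the optimum. Since $\beta\ge\beta^*\ge1/2$ (Proposition~\ref{prop:values}), the value $\Vl(b)$ is then attained by a deterministic policy with
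\[
|b_t|\le\frac{2\max_c|N(c,b)|+4\omega/\pi_{\min}}{\min_cu'(c)} .
\]
One explicit debt limit thus serves for all $\beta\in[\beta^*,1)$. This is consistent with the failure of purification under a fixed limit in \citet[Section 3.4.2]{sk26}, where $\uc\to\zeta$ and so $\omega\to\infty$.

\section{Bounds and numerical examples}\label{sec:ex}

The next result locates $\beta^*$ for several classes of spending processes.

\begin{proposition}\label{prop:values}
\mbox{}
\begin{enumerate}
\item Always $\beta^*\ge1/2$, with equality if and only if $p_1\Pi=p_1$. In particular, $\beta^*=1/2$ when spending is i.i.d.\ or constant.
\item If $\pi(g|g)\ge r>1/2$ for all $g$, then $\beta^*\le1/(2r)$.
\item If $\Pi$ is irreducible with stationary distribution $\mu$, then $\beta^*\le2^{-\min_g\mu(g)}$. Equality holds for a deterministic cycle.
\item If $\pi_{\min}=\varepsilon>0$, then
\begin{equation}\label{eq:pimin}
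\beta^*\le\frac{1-(n-1)\varepsilon}{1-(n-3)\varepsilon-n\varepsilon^2}.
\end{equation}
For $n\ge2$ this bound is strictly below $1/(1+\varepsilon)$. For every $n\ge3$ and $\varepsilon\in(0,1/n]$, some chain attains it.
\end{enumerate}
\end{proposition}

By part 2, $\beta^*$ tends to $1/2$ as spending becomes very persistent, while the bound $1/(1+\pi_{\min})$ tends to one. At the other extreme, suppose that some state, say a war, may occur at date one but never afterwards. Then $\beta^*=1$, and no degree of patience rules out essential lotteries.

For a numerical comparison, take the symmetric two-state chains that \cite{sk26} use in their computations, with $\pi(g|g)=p\ge1/2$. Put $\rho=2p-1$. Then $p_t(g_0)=(1+\rho^t)/2$. The probability of the other state is nondecreasing in $t$, so that state satisfies \eqref{eq:cond} for all $\beta\ge1/2$. Hence $\beta^*$ is determined by \eqref{eq:cond} at $g_0$, and it solves
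\[
\frac{\beta}{1-\beta}+\frac{\beta\rho^2}{1-\beta\rho}=1+\rho .
\]
Table~\ref{tab:two} reports the solution next to the bound \eqref{eq:SK} in its most favorable nontrivial case.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Persistence $p$ & 0.5 & 0.7 & 0.8 & 0.9 & 0.95 & 0.99\\
\midrule
Bound \eqref{eq:SK} with $M_g=2$ & 0.667 & 0.769 & 0.833 & 0.909 & 0.952 & 0.990\\
Exact threshold $\beta^*$ & 0.500 & 0.562 & 0.564 & 0.543 & 0.523 & 0.505\\
\bottomrule
\end{tabular}
\caption{Discount factors for purification with two spending states.}\label{tab:two}
\end{table}

\section{Conclusion}\label{sec:concl}

With complete markets, whether the timing of taxes can stand in for lotteries is decided by one inequality per state. If the first date carries at most half of the discounted probability of each state, randomization is never needed. Otherwise it is strictly valuable for standard preferences with a subsistence level, and a single draw at date one attains the optimum in those economies. The argument rests on the fact that the government faces a single present-value constraint. It does not cover the economy with only a risk-free bond, which has one constraint for each history.

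\appendix
\section*{Appendix}
\section{Proofs}

\subsubsection*{Proof of Lemma \ref{lem:chord}}
Let $z$ lie in the convex hull of the image. If $z$ is a value of $\Phi$, there is nothing to prove. Otherwise we can write
\[
\Phi(c)-z=|\Phi(c)-z|\,(\cos\theta(c),\sin\theta(c))
\]
with $\theta$ continuous. The range of $\theta$ is a compact interval; let $\theta_0$ be its midpoint. If its length were less than $\pi$, all the vectors $\Phi(c)-z$ would have a positive inner product with $(\cos\theta_0,\sin\theta_0)$, and no convex combination of them could vanish. So the length is at least $\pi$, and there are $c^0,c^1$ with $\theta(c^1)-\theta(c^0)=\pi$. The point $z$ lies on the segment from $\Phi(c^0)$ to $\Phi(c^1)$. \hfill$\Box$

\subsubsection*{Proof of Lemma \ref{lem:sub}}
Put $m=\alpha(1-\kappa)$, so that $0\le m\le\alpha\le m+\kappa\le1$. Start from $r_1=\alpha R_1$. Given $r_t$, set $x_t=1$ if $r_t>(m+\kappa)R_{t+1}$ and $x_t=0$ otherwise, and let $r_{t+1}=r_t-a_tx_t$. We show by induction that
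\begin{equation}\label{eq:inv}
mR_t\le r_t\le(m+\kappa)R_t .
\end{equation}
This holds for $t=1$. If $x_t=0$, then $mR_{t+1}\le mR_t\le r_t=r_{t+1}\le(m+\kappa)R_{t+1}$. If $x_t=1$, then
\[
r_{t+1}>(m+\kappa)R_{t+1}-a_t\ge mR_{t+1},\qquad r_{t+1}\le(m+\kappa)R_t-a_t\le(m+\kappa)R_{t+1}.
\]
This proves \eqref{eq:inv}. It follows that $r_t\to0$, so $r_t=\sum_{s\ge t}a_sx_s$. The case $t=1$ is the first claim. The second holds because $r_t$ and $\alpha R_t$ both lie in $[mR_t,(m+\kappa)R_t]$. \hfill$\Box$

\subsubsection*{Proof of Lemma \ref{lem:tie}}
Write $H_{\lambda,g}(c)=U_\lambda(c)+V_\lambda(c+g)$, where
\[
U_\lambda(c)=u(c)+\lambda u'(c)c,\qquad V_\lambda(\ell)=v(\ell)+\lambda v'(\ell)\ell,
\]
and let $R(c)=-u''(c)c/u'(c)$.

\medskip\noindent\textbf{Step 1. For $\lambda>0$, $H_{\lambda,g}(c)\to\infty$ as $c\to\zeta$.}
This is close to Lemma A.1 of \cite{sk26}. First, $u'(c)c\to\infty$. This is immediate if $\zeta>0$. If $\zeta=0$, then $R\ge2$ near zero, so $c^2u'(c)$ is nonincreasing there, and $u'(c)c$ is at least a positive multiple of $1/c$. Next, $U_{\lambda/2}'=u'\cdot(1+\frac\lambda2(1-R))$ is negative near $\zeta$, so $U_{\lambda/2}$ is bounded below near $\zeta$. Hence $U_\lambda(c)=U_{\lambda/2}(c)+\frac\lambda2u'(c)c\to\infty$, while $V_\lambda$ is bounded.

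\medskip\noindent\textbf{Step 2. Choice of $\hat c$ and $\bar\lambda$.}
Choose $\hat c\in(\zeta,\min_gc_g^{\FB})$ with $u'(\hat c)>\max_\ell|v'(\ell)+v''(\ell)\ell|$. For $b\ge1$, $c\le\hat c$ and $\ell=c+g_0$,
\[
\partial_cN(c,b)=(b-c)u''(c)-u'(c)-v'(\ell)-v''(\ell)\ell<0,
\]
which is (a). Since $\eta>0$, (b) holds for small $\lambda$.

On the compact intervals $[\hat c,\bar c_g]$ and $[\zeta,\bar\ell]$, the functions $F_g''$ and $v''$ are negative and continuous. So for all small $\lambda$, the function $V_\lambda$ is strictly concave on $[\zeta,\bar\ell]$, each $H_{\lambda,g}$ is strictly concave on $[\hat c,\bar c_g]$, and $F_{g_0}-\lambda N(\cdot,\underline b)$ is strictly concave on $[\hat c,\bar c_{g_0}]$. Passing from $\underline b$ to $b\ge\underline b$ subtracts $\lambda(b-\underline b)u'$, which is convex because $u'''\ge0$. This gives (c).

Let $c_g(\lambda)$ be the maximizer of $H_{\lambda,g}$ on $[\hat c,\bar c_g]$. It tends to $c_g^{\FB}$ as $\lambda\to0$. We choose $\bar\lambda$ so small that, for $\lambda\le\bar\lambda$, all of the above holds and also $F_y(c_y(\lambda))>F_y(\hat c)$. In particular $c_y(\lambda)>\hat c$.

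\medskip\noindent\textbf{Step 3. The tie in state $y$.}
Put $c_y^*=c_y(\lambda)$ and $h(\lambda)=H_{\lambda,y}(c_y^*)$. Then $H_{\lambda,y}(\hat c)<h(\lambda)$. By Step 1, the equation $H_{\lambda,y}(c)=h(\lambda)$ has a solution in $(\zeta,\hat c)$. Let $\uc(\lambda)$ be the largest one. Then $H_{\lambda,y}<h(\lambda)$ on $(\uc(\lambda),\hat c]$, so the maximizers on $[\uc(\lambda),\bar c_y]$ are exactly $\uc(\lambda)$ and $c_y^*$. Since $F_y$ increases on $(\zeta,\hat c]$, the tie implies
\[
\lambda\Delta=F_y(c_y^*)-F_y(\uc(\lambda))\ge F_y(c_y^*)-F_y(\hat c)>0 .
\]
The lower bound has a positive limit as $\lambda\to0$, so $\Delta\to\infty$.

For any $c'\in(\zeta,\hat c)$, the function $H_{\lambda,y}$ converges to $F_y\le F_y(\hat c)$ uniformly on $[c',\hat c]$, while $h(\lambda)\to F_y(c_y^{\FB})>F_y(\hat c)$. Thus $\uc(\lambda)<c'$ for small $\lambda$, which shows that $\uc(\lambda)\to\zeta$.

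\medskip\noindent\textbf{Step 4. No tie in the other states.}
By strict concavity of $V_\lambda$, the difference
\[
H_{\lambda,g}(c)-H_{\lambda,y}(c)=V_\lambda(c+g)-V_\lambda(c+y)
\]
is strictly decreasing in $c$ if $g>y$ and strictly increasing if $g<y$, wherever both terms are defined.

Let $g>y$. Then $[\uc(\lambda),\bar c_g]\subset[\uc(\lambda),\bar c_y]$. The floor maximizes $H_{\lambda,y}$, and it is the only maximizer of the difference. So it is the only maximizer of $H_{\lambda,g}$.

Let $g<y$. For $\uc(\lambda)\le c<c_y^*$ we have
\[
H_{\lambda,g}(c_y^*)-H_{\lambda,g}(c)>H_{\lambda,y}(c_y^*)-H_{\lambda,y}(c)\ge0 .
\]
So all maximizers of $H_{\lambda,g}$ lie in $[\hat c,\bar c_g]$, and $c_g(\lambda)$ is the only one. This completes (d).

\medskip\noindent\textbf{Step 5. Shifted CRRA utility.}
With $x=c-\zeta$,
\[
x^{\gamma+1}H_{\lambda,y}'(c)=(1+\lambda-\lambda\gamma)x-\lambda\gamma\zeta+x^{\gamma+1}V_\lambda'(c+y).
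\]
The derivative of the right-hand side is $1+\lambda-\lambda\gamma+(\gamma+1)x^\gamma V_\lambda'+x^{\gamma+1}V_\lambda''$. The functions $V_\lambda'$ and $V_\lambda''$ are bounded uniformly in $\lambda\le1$. We may therefore take $\hat c-\zeta$, and then $\bar\lambda$, so small in Step 2 that this derivative is positive on $(\zeta,\hat c]$. Then $H'_{\lambda,y}$ is negative near $\zeta$ and changes sign at most once on $(\zeta,\hat c]$. After a sign change, $H_{\lambda,y}\le H_{\lambda,y}(\hat c)<h(\lambda)$.

Consequently $H_{\lambda,y}-h(\lambda)$ is positive on $(\zeta,\uc(\lambda))$ and negative on $(\uc(\lambda),\hat c]$. At each fixed $c$ this expression is continuous in $\lambda$, so $\uc(\lambda)$ is continuous on $(0,\bar\lambda]$. As it tends to $\zeta$, it takes every value in $(\zeta,\uc(\bar\lambda)]$. \hfill$\Box$

\subsubsection*{Proof of Proposition \ref{prop:debt}}
We use the notation of Section~\ref{sec:suff}. Let $f_t$ be the column vector whose entry $g$ is the value of $G_g$ under the plan at date $t$. Let $f$ have entries $(1-\alpha_g)G_g(c_g^0)+\alpha_gG_g(c_g^1)$. All these entries lie in an interval of length $\omega$. If $g_t=g$ and $e_g$ is the corresponding unit row vector, then
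\[
u'(c_t)b_t=\sum_{s\ge0}\beta^se_g\Pi^sf_{t+s},\qquad\frac{\bar G(P)}{\beta}=\sum_{s\ge0}\beta^sp_1\Pi^sf .
\]
The difference of these two numbers is
\begin{equation}\label{eq:three}
\sum_{s\ge0}\beta^s(e_g-p_t)\Pi^sf_{t+s}+\sum_{s\ge0}\beta^sp_{t+s}(f_{t+s}-f)+\sum_{s\ge0}\beta^s(p_t-p_1)\Pi^sf .
\end{equation}
The matrix $\Pi$ is the sum of the matrix with all entries $\pi_{\min}$ and $1-n\pi_{\min}$ times a stochastic matrix. Multiplication by $\Pi$ therefore shrinks the spread between the largest and smallest entries of a column vector by at least the factor $1-n\pi_{\min}$. So the first and third sums in \eqref{eq:three} are each at most $\omega/(n\pi_{\min})$ in absolute value.

The second sum equals
\[
\beta^{-t}\sum_{g'}\big[G_{g'}(c_{g'}^1)-G_{g'}(c_{g'}^0)\big]\sum_{s\ge t}a_s(g')\big(x_s(g')-\alpha_{g'}\big).
\]
By Lemma~\ref{lem:sub}, its absolute value is at most $\beta^{-t}\omega\kappa\sum_{s\ge t}\beta^s=\kappa\omega/(1-\beta)$. Since all entries of $p_{s+1}$ are at least $\pi_{\min}$, the definition \eqref{eq:kappa} gives $\kappa\le(1-\beta)/(\beta\pi_{\min})$. Also $\beta\ge1/2$ by Proposition~\ref{prop:values}. So the second sum is at most $2\omega/\pi_{\min}$ in absolute value. Adding the three bounds proves the claim. \hfill$\Box$

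\subsubsection*{Proof of Proposition \ref{prop:values}}
\textbf{Part 1.} Summing \eqref{eq:cond} over $g$ gives $1\le\beta/(1-\beta)$, so $\beta^*\ge1/2$. If $\beta^*=1/2$, then at $\beta=1/2$ the summed inequality is an equality, and so is each inequality \eqref{eq:cond}. Thus
\[
p_1=\sum_{t\ge1}2^{-t}p_1\Pi^t=\tfrac12p_1\Pi+\tfrac12\Big(\sum_{t\ge1}2^{-t}p_1\Pi^t\Big)\Pi=p_1\Pi .
\]
Conversely, if $p_1\Pi=p_1$, then \eqref{eq:cond} holds at $\beta=1/2$.

\medskip\noindent\textbf{Part 2.} We have $p_{t+1}(g)\ge r^tp_1(g)$, and $\sum_{t\ge1}(\beta r)^t\ge1$ when $\beta r\ge1/2$.

\medskip\noindent\textbf{Part 3.} Let $\tau$ be the first return time of the chain started at $g$. Its mean is $1/\mu(g)$, so Jensen's inequality gives $\phi:=\mathbb{E}\beta^\tau\ge\beta^{1/\mu(g)}$. By the strong Markov property,
\[
\sum_{t\ge1}\beta^tp_{t+1}(g)\ge p_1(g)\sum_{t\ge1}\beta^t\Pi^t(g,g)=p_1(g)\frac{\phi}{1-\phi}.
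\]
This is at least $p_1(g)$ when $\beta\ge2^{-\mu(g)}$. For a cycle of length $n$, condition \eqref{eq:cond} at the successor of $g_0$ reads $1\le\beta^n/(1-\beta^n)$, that is, $\beta\ge2^{-1/n}$.

\medskip\noindent\textbf{Part 4.} Fix $g$ and put $q=p_1(g)=\pi(g|g_0)$. Then $\varepsilon\le q\le\bar q:=1-(n-1)\varepsilon$. For $t\ge1$,
\begin{equation}\label{eq:low}
p_{t+1}(g)=\sum_{g'}p_t(g')\pi(g|g')\ge\varepsilon+p_t(g_0)(q-\varepsilon)\ge\varepsilon(1+q-\varepsilon).
\end{equation}
The ratio $q/(1+q-\varepsilon)$ is nondecreasing in $q$. Hence \eqref{eq:cond} holds whenever
\[
\frac{\beta}{1-\beta}\ge\frac{\bar q}{\varepsilon(1+\bar q-\varepsilon)}=\frac{1-(n-1)\varepsilon}{\varepsilon(2-n\varepsilon)},
\]
which yields \eqref{eq:pimin}. For $n\ge2$ we have $\varepsilon<1$, so the right-hand side is less than $1/\varepsilon$, and the bound is less than $1/(1+\varepsilon)$.

For $n\ge3$, pick distinct states $g_0,g,g''$. Let $\pi(g|g_0)=\bar q$, let $\pi(g''|g')=\bar q$ for all $g'\ne g_0$, and let every other transition probability be $\varepsilon$. Then $p_t(g_0)=\varepsilon$ for all $t\ge1$, and both inequalities in \eqref{eq:low} are equalities, with $q=\bar q$. So $\beta_g$ equals the bound in \eqref{eq:pimin}. \hfill$\Box$

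\end{document}
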